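\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{tm}{Theorem}
\newtheorem*{tm*}{Theorem}
\newtheorem{cl}{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Bor}{\mathbf{B}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\Kr}{\widetilde{K}_1}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[A direct computation for $\SL_{2n}/\Sp_{2n}$ and $\E_6/\F_4$]
{A direct computation of the K-theory of $\SL_{2n}/\Sp_{2n}$, $\E_6/\F_4$
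and their twisted forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.\,Yakerson proved that the K-theory of $\SL_{2n}/\Sp_{2n}$ and of
$\E_6/\F_4$ is free over the K-theory of the base field, on the square-free
products of explicit classes in $K_1$. We deduce this from the equations of
the two varieties, using localization, homotopy invariance and Weyl's
dimension formula. Her result on twisted forms is recovered as well, in every
characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

The computation of higher K-groups of homogeneous varieties goes back to
D.\,Quillen \cite{quil} for Severi--Brauer varieties and to R.\,Swan
\cite{swan} for quadrics. Simply connected groups were treated by M.\,Levine
\cite{lev} and I.\,Panin \cite{pan}, and quotients by reductive subgroups of
full rank by A.\,Ananyevskiy \cite{an}. M.\,Yakerson \cite{yak} then settled
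the cases $\SL_{2n}/\Sp_{2n}$ and $\E_6/\F_4$, where the ranks differ. Here
the groups are split and simply connected, and the base field $F$ is
arbitrary. The group $K_0(\E_6/\F_4)$ also appears in \cite{sem, ss}.

The proof in \cite{yak} is the only one known to us. It computes the second
page of Merkurjev's spectral sequence from equivariant K-theory and the
representation rings, proves degeneration by means of Levine's products on
that page, and finds generators from Levine's computation of the K-theory of
the group. We give a proof that needs none of these tools.

\begin{tm*}[Yakerson]
As graded $K_*(F)$-modules,
\begin{gather*}
K_*(\SL_{2n}/\Sp_{2n})\simeq K_*(F)\otimes\Lambda(\Z^{n-1}),\\
K_*(\E_6/\F_4)\simeq K_*(F)\otimes\Lambda(\Z^2).
\end{gather*}
Bases are given by the square-free products of the degree one classes
$t_1,\dots,t_{n-1}$, respectively $s_1,s_2$, defined in \ref{construction}.
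\end{tm*}

The idea is to write the two varieties as the hypersurfaces
\[
\Pf(\omega)=1\qquad\text{and}\qquad\Pf(\omega)+x\omega y^t=1,
\]
where $\omega$ is an alternating matrix and $x,y$ are rows. The first one is
fibred over a punctured affine space by the first row of $\omega$, which gives
an induction on $n$. The second one is reduced to the case $n=3$ by a single
localization sequence, that of the subvariety $x=0$. The lemma on fibrations
used in both steps also yields the twisted case, which was obtained in
\cite{yak} for $\operatorname{char}F\ne2$.

\begin{tm*}
Let $F$ be any field. For a Galois $1$-cocycle $\gamma$ with values in
$\Sp_{2n}/\mu_2$, let $(A_\gamma,\tau_\gamma)$ be the corresponding algebra of
degree $2n$ with symplectic involution. Let $B_I$ be the tensor product of
copies of $A_\gamma$, one for each odd $i\in I$. Then, as graded
$K_*(F)$-modules,
\[
K_*\bigl(\SL_{1,A_\gamma}/\Sp(A_\gamma,\tau_\gamma)\bigr)\simeq
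\bigoplus_{I\subseteq\{1,\dots,n-1\}}K_{*-|I|}(B_I).
\]
For a cocycle $\gamma$ with values in $\F_4$ one has
$K_*((\E_6/\F_4)_\gamma)\simeq K_*(F)\otimes\Lambda(\Z^2)$.
\end{tm*}

Several ingredients are borrowed. The generators, their twisted versions and
the rank count in Corollary~\ref{recognize} come from \cite{yak}.
Lemma~\ref{fibres} is Quillen's argument for \cite[\S7, Prop.~4.1]{quil}.
Lemma~\ref{weyl} is a weak form of a result of Levine \cite{lev}; we prove it
directly, using the conjugation map and Weyl's formula in the spirit of
M.\,Atiyah \cite{at}. The fibration of $\SL_{2n}/\Sp_{2n}$ occurs in the work
of A.\,Asok and J.\,Fasel \cite[Prop.~4.2.2]{af}, and similar inductions for
classical groups go back to A.\,Suslin \cite{sus}. The passage to twisted
forms is a case of Panin's splitting principle \cite{pan}, whose short proof
we include.

Section 1 describes the varieties and the generators. Sections 2 and 3 contain
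the three lemmas that we need. The split case is proved in section 4 and the
twisted case in section 5.

\section{Construction of the varieties and of the generators}

\subsection{Equations}\label{equations}

\subsubsection*{$\SL_{2n}$ and $\Sp_{2n}$}
Let $V$ be the vector representation of $\SL_{2n}$, and let $J_n$ be the block
diagonal matrix with $n$ blocks
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $X_n$ be the
variety of alternating $2n\times2n$ matrices of Pfaffian $1$. Over a local
ring every such matrix is $gJ_ng^t$ with $\det g=1$, so
$X_n=\SL_{2n}/\Sp_{2n}$. We shall use the expansion
\begin{equation}\label{pf}
\Pf(\omega)=\sum_{j\geqslant2}(-1)^j\omega_{1j}\Pf(\omega^{1j}),
\end{equation}
where $\omega^{1j}$ is $\omega$ without the rows and columns $1$ and $j$.

\subsubsection*{$\E_6$ and $\F_4$}
Let $N$ be the cubic norm of the split Albert algebra, that is, of hermitian
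$3\times3$ matrices over the split octonions. In every characteristic $\E_6$
is the group of linear isometries of $N$, the stabilizer of the unit is
$\F_4$, and $\E_6/\F_4$ is the smooth hypersurface $N=1$
\cite[Prop.~2.1 and 2.3]{als}. Let $\rho$ be this $27$-dimensional
representation.

In the classical coordinates of Cartan and Dickson (see \cite[\S3]{wil}), an
element of the algebra consists of an alternating $6\times6$ matrix $\omega$
and two rows $x,y$ of length $6$. The unit is $(J_3,0,0)$, and
\begin{equation}\label{cubic}
N(\omega,x,y)=\Pf(\omega)+x\omega y^t.
\end{equation}
To obtain these coordinates, write the octonions as the Cayley--Dickson double
$M_2(F)\oplus M_2(F)\epsilon$ with $\epsilon^2=1$. A hermitian matrix splits
into a hermitian matrix $h$ over $M_2(F)$ and the $\epsilon$-components
$v_1,v_2,v_3$ of its entries in positions $23$, $31$, $12$. Its norm is
$\Pf(hJ_3)+\sum_{i,j}v_ih_{ij}\bar v_j$. Take $\omega=hJ_3$, and let $x,y$ be
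the rows of the $2\times6$ matrix $(v_1\ v_2\ v_3)$.

The action $g(\omega,x,y)=(g\omega g^t,xg^{-1},yg^{-1})$ preserves
\eqref{cubic}. It defines an embedding $\SL_6\subset\E_6$ with
\begin{equation}\label{branch}
\rho|_{\SL_6}\simeq\Lambda^2V\oplus V^\vee\oplus V^\vee,
\end{equation}
and the induced map $X_3\to\E_6/\F_4$ is $\omega\mapsto(\omega,0,0)$.

\subsection{Construction}\label{construction}
A morphism $b\colon Y\to\GL(W)$ is an automorphism of a trivial bundle on $Y$,
so it has a class $[b]\in K_1(Y)$. In particular a representation $\phi$ of a
group $G$ has a class $[\phi]\in K_1(G)$, additive in direct sums. Suppose
that $c\colon\phi|_H\to\phi^\vee|_H$ is an isomorphism for a subgroup $H$. Put
\[
b_\phi(gH)=\phi(g)\,c^{-1}\phi^\vee(g)^{-1}c,\qquad
\beta(\phi)=[b_\phi]\in K_1(G/H).
\]
For the projection $p\colon G\to G/H$ we have
\begin{equation}\label{pull}
p^*\beta(\phi)=[\phi]-[\phi^\vee].
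\end{equation}
The form $J_n$ makes $V$ self-dual over $\Sp_{2n}$, and the trace form makes
$\rho$ self-dual over $\F_4$. So we may define, with any choices of $c$,
\[
t_k=\beta(\Lambda^kV)\quad(1\leqslant k\leqslant n-1),\qquad
s_1=\beta(\rho),\quad s_2=\beta(\Lambda^2\rho).
\]
Since $(\Lambda^kV)^\vee\simeq\Lambda^{2n-k}V$, these are the classes of
\cite{yak}.

\subsection{Notation}\label{notation}
\begin{itemize}
\item $X=G/H$ is either variety, and $m=n-1$ or $m=2$ accordingly.
\item $\phi_i$ is $\Lambda^iV$ or $\Lambda^i\rho$, and $u_i=\beta(\phi_i)$ is
$t_i$ or $s_i$ $(1\leqslant i\leqslant m)$.
\item $\Kr(Y)$ is the cokernel of $K_1(E)\to K_1(Y)$, for a variety $Y$ over a
field $E$. A fibre is always regarded as a variety over its residue field.
\item $\xi_I=\xi_{i_1}\cdots\xi_{i_r}$ for $I=\{i_1<\dots<i_r\}$, and
$\xi_\varnothing=1$.
\end{itemize}

\section{Simple systems and fibrations}

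We use the basic properties of the K-theory $K'_*$ of coherent sheaves
\cite[\S7]{quil}, \cite[Ch.~V]{wei}. It agrees with $K_*$ on smooth varieties,
and satisfies d\'evissage, continuity and the projection formula. A flat
morphism whose fibres are affine spaces induces an isomorphism. The
localization sequence of a closed subscheme of $Y$ commutes with flat
pull-back and is $K_*(Y)$-linear up to sign.

\subsection{Simple systems}

\begin{df}
A sequence $\xi_1,\dots,\xi_m\in K_1(Y)$ is a \emph{simple system} on an
$F$-variety $Y$ if the $2^m$ products $\xi_I$ form a $K_*(F)$-basis of
$K_*(Y)$.
\end{df}

For example, $\A^r\smallsetminus0$ has a rational point, so its localization
sequence breaks into short exact sequences
\[
0\to K_*(F)\to K_*(\A^r\smallsetminus0)\xrightarrow{\ \partial\ }
K_{*-1}(F)\to0.
\]
Fix $\kappa\in K_1(\A^r\smallsetminus0)$ with $\partial\kappa=1$. It is a
simple system of length one.

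\begin{lm}\label{change}
If $Y$ has a simple system of length $m$, then that system is a basis of
$\Kr(Y)\simeq\Z^m$, and any lift to $K_1(Y)$ of any basis of $\Kr(Y)$ is a
simple system.
\end{lm}

\begin{proof}
Let $(\xi_i)$ be the given system. The graded commutative ring
$Q=K_*(Y)/K_{>0}(F)K_*(Y)$ has the $\Z$-basis $(\xi_I)$. As it is
torsion-free, its elements of degree one have square zero. Hence $Q$ is the
exterior algebra of $Q_1=\Kr(Y)$. If $(\zeta_i)$ lifts a basis of $Q_1$, then
$(\zeta_I)$ is a basis of $Q$. So the matrix expressing the $\zeta_I$ through
the $\xi_I$ is block triangular with respect to degree, and its diagonal
blocks are invertible over $\Z$.
\end{proof}

\subsection{Fibrations}
For a central simple $F$-algebra $A$, let $K_*(Y,A)$ and $K'_*(Y,A)$ be the
K-groups of vector bundles and of coherent sheaves with a left $A$-action.
Before section 5 only $A=F$ is needed.

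Let $f\colon Y\to S$ be a flat morphism of varieties, and take finitely many
classes $\xi_j\in K_{d_j}(Y,A_j^{op})$. For a subscheme or a point $S'$ of
$S$, the biexact functors
$(P,M)\mapsto P\otimes_{A_j\otimes\mathcal O_Y}f^*M$ define
\[
\Theta_{S'}\colon\bigoplus_jK'_{*-d_j}(S',A_j)\to K'_*(Y\times_SS'),
\qquad(a_j)\mapsto\sum_j\xi_j\cdot f^*a_j.
\]

\begin{lm}\label{fibres}
If $\Theta_q$ is bijective for every point $q\in S$, closed or not, then
$\Theta_S$ is bijective.
\end{lm}

\begin{proof}
We prove that $\Theta_{S'}$ is bijective for closed $S'\subseteq S$ by
noetherian induction. By d\'evissage we may assume $S'$ reduced. Let $q$ be a
generic point of $S'$. Take the direct limit of the localization sequences
over the closed subsets $Z\subset S'$ not containing $q$:
\[
\dots\to\varinjlim K'_*(Z,A_j)\to K'_*(S',A_j)\to K'_*(q,A_j)\to\cdots.
\]
Up to signs, $\Theta$ maps the sum of these sequences to the analogous
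sequence for $Y\times_SS'$. The maps $\Theta_Z$ and $\Theta_q$ are bijective,
and the five lemma applies.
\end{proof}

Taking the products $\xi_I$ as the given classes, we get the following.

\begin{cl}\label{sphere}
Let $f\colon Y\to\A^r\smallsetminus0$ be flat with smooth fibres. If
$\xi_1,\dots,\xi_k\in K_1(Y)$ restrict to a simple system on every fibre, then
$\xi_1,\dots,\xi_k,f^*\kappa$ is a simple system on $Y$.\qed
\end{cl}

\section{Computation in $K_1(G)$}

In this section $G$ is $\SL_{2n}$ with $n\geqslant2$, or $\E_6$.

\subsection{Weights}
Fix a split maximal torus $T$, simple roots $\alpha_j$ and fundamental weights
$\varpi_j$ in Bourbaki's numbering, and put $\varpi=\sum\varpi_j$. Let $\Bor$
be the Borel subgroup of the negative roots, and $\Lb_\mu$ the line bundle on
$G/\Bor$ associated with a weight $\mu$. Weyl's dimension formula for the
Euler characteristic reads
\begin{equation}\label{dim}
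\chi(G/\Bor,\Lb_\mu)=d(\mu+\varpi),\qquad
d(\lambda)=\prod_{\alpha>0}
\frac{\langle\lambda,\alpha^\vee\rangle}{\langle\varpi,\alpha^\vee\rangle}.
\end{equation}
It holds for every split semisimple group over any field
\cite[II.5.10]{jan}.

Each of the $2m$ representations $\phi_i,\phi_i^\vee$ has a highest weight, of
multiplicity one, and these are distinct fundamental weights. For $\SL_{2n}$
they are $\varpi_i$ and $\varpi_{2n-i}$. For $\E_6$ they are $\varpi_1$,
$\varpi_6$, $2\varpi_1-\alpha_1=\varpi_3$ and $2\varpi_6-\alpha_6=\varpi_5$.

\begin{lm}\label{weyl}
There is a homomorphism $\Kr(G)\to\Z^{2m}$ which takes the classes $[\phi_i]$,
$[\phi_i^\vee]$ to a basis.
\end{lm}

\begin{proof}
Rename the representations so that $\sigma_j$ is the one with highest weight
$\varpi_j$. Given $j$, choose a cocharacter $\eta$ of $T$ with
$\langle\alpha_j,\eta\rangle=1$, for instance minus the coroot of an adjacent
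vertex of the Dynkin diagram. Let $\ell_j$ be the composition
\[
K_1(G)\to K_1(G/T\times\Gm)\xrightarrow{\ \partial\ }K_0(G/T)\simeq
K_0(G/\Bor)\xrightarrow{\ \chi(\,\cdot\,\otimes\Lb_{-\varpi_j})\ }\Z.
\]
The first map is pull-back along $(gT,a)\mapsto g\eta(a)g^{-1}$, and
$\partial$ is the boundary map at $a=0$, normalized by $\partial[a]=1$. Since
$\partial$ kills $K_1(F)$, the map $\ell_j$ is defined on $\Kr(G)$.

Let $\sigma$ be a representation. The $g$-translates of its weight spaces
split the trivial bundle on $G/T$ into line bundles $\Lb_\mu$, and
$\sigma(g\eta(a)g^{-1})$ acts on $\Lb_\mu$ by $a^{\langle\mu,\eta\rangle}$. So
$[\sigma]$ pulls back to $\sum\langle\mu,\eta\rangle[\Lb_\mu][a]$, and
\[
\ell_j[\sigma]=\sum_\mu\langle\mu,\eta\rangle\,d(\mu+\varpi-\varpi_j),
\]
where $\mu$ runs over the weights of $\sigma$ with multiplicities.

Let $\hgt$ be the sum of the coordinates in the basis of simple roots. Take
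$\sigma=\sigma_k$ with $\hgt\varpi_k\leqslant\hgt\varpi_j$, and suppose that
$d(\mu+\varpi-\varpi_j)\ne0$. Then $\nu=w\mu+w(\varpi-\varpi_j)$ is strictly
dominant for some $w$ in the Weyl group. Since $\varpi-\varpi_j$ is dominant,
\[
\hgt\varpi\leqslant\hgt\nu\leqslant\hgt\varpi_k+\hgt(\varpi-\varpi_j)
\leqslant\hgt\varpi.
\]
Equality holds throughout. So $\nu=\varpi$, $w\mu=\varpi_k$, and $w$ fixes
$\varpi-\varpi_j$. It follows that $k=j$, and that $w$ is the identity or the
reflection in $\alpha_j$. These two cases give $\mu=\varpi_j$ and
$\mu=\varpi_j-\alpha_j$, both of multiplicity one, and the corresponding
values of $d$ are $1$ and $-1$.

Thus $\ell_j[\sigma_j]=\langle\alpha_j,\eta\rangle=1$, and
$\ell_j[\sigma_k]=0$ if $k\ne j$ and $\hgt\varpi_k\leqslant\hgt\varpi_j$.
Ordered by height, the matrix $(\ell_j[\sigma_k])$ is unitriangular.
\end{proof}

\subsection{Application}

\begin{cl}\label{recognize}
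If $X=G/H$ has some simple system of length $m$, then $u_1,\dots,u_m$ is a
simple system, and $p^*\colon\Kr(X)\to\Kr(G)$ is injective.
\end{cl}

\begin{proof}
By Lemma~\ref{weyl} there is a map $\ell\colon\Kr(G)\to\Z^m$ which kills the
$[\phi_i^\vee]$ and takes the $[\phi_i]$ to the standard basis. By
\eqref{pull}, $\ell p^*$ takes the $u_i$ to the standard basis. It is a
surjection from $\Kr(X)\simeq\Z^m$ to $\Z^m$, hence a bijection. Now apply
Lemma~\ref{change}.
\end{proof}

\section{Computation of $K_*(G/H)$}

A hypersurface in an affine space over a base is flat over that base if its
equation is nonzero on every fibre. This gives the flatness of all the
projections below.

\subsection{The variety $\SL_{2n}/\Sp_{2n}$}

\begin{prop}\label{sympl}
Over any field, $t_1,\dots,t_{n-1}$ is a simple system on $X_n$, and $p^*$ is
injective on $\Kr(X_n)$.
\end{prop}

\begin{proof}
We use induction on $n$; the variety $X_1$ is a point. For $n\geqslant2$
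consider
\[
f\colon X_n\to\A^{2n-1}\smallsetminus0,\qquad
\omega\mapsto(\omega_{12},\dots,\omega_{1,2n}).
\]
We claim that $t_1,\dots,t_{n-2}$ restrict to a simple system on the fibre
over any point $q$. Extending scalars, we may assume that $q$ is rational. The
subgroup $\SL_{2n-1}(F)$ is transitive on the rational points of the base.
Translation by one of its elements multiplies $b_\phi$ on both sides by
constant matrices, so it fixes each $t_k$ in $\Kr(X_n)$. By
Lemma~\ref{change} we may therefore take $q=(1,0,\dots,0)$.

By \eqref{pf} this fibre is $X_{n-1}\times\A^{2n-2}$. Its zero section
$\omega'\mapsto J_1\oplus\omega'$ is induced by $\SL_{2n-2}\subset\SL_{2n}$.
Over this subgroup $V=F^2\oplus V'$, so
\[
\Lambda^kV=\Lambda^kV'\oplus(\Lambda^{k-1}V')^{\oplus2}\oplus\Lambda^{k-2}V'.
\]
Let $t'_k$ be the generators for $X_{n-1}$, and put $t'_0=t'_{-1}=0$. By
\eqref{pull} and the injectivity of $p^*$ for $X_{n-1}$, the class $t_k$
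restricts to $t'_k+2t'_{k-1}+t'_{k-2}$ in $\Kr(X_{n-1})$ for
$k\leqslant n-2$. These elements form a basis, and the claim follows from
Lemma~\ref{change}.

By Corollary~\ref{sphere}, $X_n$ has a simple system of length $n-1$.
Corollary~\ref{recognize} completes the induction.
\end{proof}

\subsection{The variety $\E_6/\F_4$}

\begin{prop}\label{except}
The classes $s_1,s_2$ form a simple system on $X=\E_6/\F_4$.
\end{prop}

\begin{proof}
Consider the flat morphism $f\colon X\to\A^6$, $(\omega,x,y)\mapsto x$. Let
$i\colon Z\to X$ be its fibre over $0$, and let $U=X\smallsetminus Z$. We
write $s$ for $s_1$ and for its restrictions.

\emph{The closed part.} By \eqref{cubic}, $Z=X_3\times\A^6$. By
\eqref{branch}, \eqref{pull} and Proposition~\ref{sympl},
\begin{equation}\label{restr}
s|_{X_3}=t_2-2t_1\quad\text{in}\quad\Kr(X_3)=\Z t_1\oplus\Z t_2.
\end{equation}
So $s,t_1$ is a simple system on $Z$, by Lemma~\ref{change}.

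\emph{The open part.} Let $Y$ be the fibre of $f$ over a point $q\ne0$ with
residue field $E$. An element of $\SL_6(E)$ identifies $Y$ with the fibre over
$(1,0,\dots,0)$, whose equation is
\[
\sum_{j=2}^6\omega_{1j}\,y'_j=1,\qquad y'_j=y_j+(-1)^j\Pf(\omega^{1j}).
\]
The projection to $(\omega_{12},\dots,\omega_{16})\in\A^5\smallsetminus0$ has
affine spaces as fibres. So $Y$ has a simple system of length one, and
$\Kr(Y)\simeq\Z$.

The map $(X_3)_E\to Y$, $\omega\mapsto(\omega,q,0)$, is homotopic in $X_E$ to
the standard embedding, through the maps $\omega\mapsto(\omega,aq,0)$ with
$a\in\A^1$. By \eqref{restr} over $E$, it pulls $s|_Y$ back to $t_2-2t_1$,
which is not divisible by any integer greater than $1$. Hence $s|_Y$ generates
$\Kr(Y)$. By Lemma~\ref{change} and Corollary~\ref{sphere}, the classes
$s,f^*\kappa$ form a simple system on $U$.

\emph{Localization.} Consider the exact sequence
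\[
\dots\to K_*(Z)\xrightarrow{\ i_*\ }K_*(X)\to K_*(U)
\xrightarrow{\ \partial\ }K_{*-1}(Z)\to\cdots.
\]
Since $f$ is flat and $s$ is defined on $X$, the values of $\partial$ on the
basis of $K_*(U)$ are
\[
\partial(1)=\partial(s)=0,\qquad\partial(f^*\kappa)=1,\qquad
\partial(s\cdot f^*\kappa)=\pm s.
\]
So the kernel of $\partial$ is free on $1,s$, and its cokernel is free on
$t_1,st_1$. Therefore $K_*(X)$ is free on $1$, $s$, $i_*t_1$ and
$i_*(st_1)=s\cdot i_*t_1$. Thus $s,i_*t_1$ is a simple system of length two,
and Corollary~\ref{recognize} applies.
\end{proof}

\subsection{Final result}
Propositions \ref{sympl} and \ref{except} give the first theorem of the
introduction, in the following form.

\begin{tm}\label{split}
For both varieties $X=G/H$ and every field $F$, the map
\[
\bigoplus_{I\subseteq\{1,\dots,m\}}K_{*-|I|}(F)\to K_*(X),\qquad
(a_I)\mapsto\sum_Iu_I\cdot a_I,
\]
is an isomorphism of graded $K_*(F)$-modules.\qed
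\end{tm}

\section{Computation for twisted forms}

\subsection{Twisting of the generators}\label{twisting}
Let $\overline H$ be $\Sp_{2n}/\mu_2$ or $\F_4$, and let
$\gamma\colon\Gal(F^{sep}/F)\to\overline H(F^{sep})$ be a $1$-cocycle. The
group $\overline H$ acts on $X$ by left translation. It acts by conjugation on
$\End(V_i)$, where $V_i$ is the space of $\phi_i$. Twisting gives a variety
$X_\gamma$ and central simple algebras $A_i=\End(V_i)_\gamma$. Put
$A_I=\bigotimes_{i\in I}A_i$.

For $h\in H$ we have $b_\phi(hgH)=\phi(h)b_\phi(gH)\phi(h)^{-1}$. So
$b_{\phi_i}$ twists to a unit of $A_i\otimes F[X_\gamma]$. Left multiplication
by this unit is an automorphism of the free right module of rank one. Denote
its class by $\widetilde u_i\in K_1(X_\gamma,A_i^{op})$.

If $W$ is a representation of $\overline H$, then
$\End(W)_\gamma=\End(W_\gamma)$ is split. So both algebras $A_i$ are split for
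$\F_4$. In the symplectic case take $W=\Lambda^iV$ for even $i$ and
$W=\Lambda^iV\otimes V^\vee$ for odd $i$. This shows that $A_i$ is Brauer
equivalent to $F$, respectively to $A_\gamma=\End(V)_\gamma$. Hence
$K_*(A_I)\simeq K_*(B_I)$. Also
$X_\gamma=\SL_{1,A_\gamma}/\Sp(A_\gamma,\tau_\gamma)$, because $p$ is
equivariant for the conjugation action of $\overline H$ on $G$.

\subsection{Final result}
By \ref{twisting}, the next statement contains the second theorem of the
introduction.

\begin{tm}
For every field $F$ and every cocycle $\gamma$, the map
\[
\Theta\colon\bigoplus_{I\subseteq\{1,\dots,m\}}K_{*-|I|}(A_I)\to
K_*(X_\gamma),\qquad(a_I)\mapsto\sum_I\widetilde u_I\cdot a_I,
\]
is an isomorphism of graded $K_*(F)$-modules.
\end{tm}

\begin{proof}
Let $\overline\Bor$ be a Borel subgroup of $\overline H$, and consider the
smooth projective variety $S=(\overline H/\overline\Bor)_\gamma$. We apply
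Lemma~\ref{fibres} to the projection $X_\gamma\times S\to S$ and the
pull-backs of the classes $\widetilde u_I$.

Let $q\in S$ have residue field $E$. Since $S(E)\ne\varnothing$, the torsor
defined by $\gamma$ reduces to $\overline\Bor$ over $E$. It is then trivial,
because $\overline\Bor$ is split solvable. So Morita equivalence identifies
$\Theta_q$ with the isomorphism of Theorem~\ref{split} over $E$. Hence
\[
\Theta_S\colon\bigoplus_IK_{*-|I|}(S,A_I)\to K_*(X_\gamma\times S)
\]
is bijective.

Pull-back and push-forward along $\pi\colon S\to\Spec F$ intertwine $\Theta$
and $\Theta_S$, by flat base change and the projection formula. On both source
and target, $\pi_*\pi^*$ is multiplication by $\chi(S,\mathcal O_S)$. This
number can be computed over $F^{sep}$, where it equals $1$ by \eqref{dim}.
Thus $\Theta$ is a retract of an isomorphism, and so is an isomorphism.
\end{proof}

\end{document}
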